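\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\title[A relation of degree 24]
{A relation of degree 24 in the monodromy groups of plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We find an explicit relation with exponent sum $24$ among the Dehn twists
about six curves forming an $E_6$ configuration. We deduce that the geometric
monodromy group of an isolated plane curve singularity has abelianization
$\Z/24$, unless the singularity is of type $A$ or $D$. This answers Sullivan's
question on the injectivity of the monodromy for all plane curve
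singularities. It also shows that for $E_6$, $E_7$ and $E_8$ the kernel is not
normally generated by Wajnryb's element, nor by any set of commutation and
braid relations. Finally, the monodromy of a complete very ample linear system
on any smooth projective surface has infinite kernel as soon as six vanishing
cycles form an $E_6$ configuration.
\end{abstract}

\maketitle

\section{Introduction}

The smooth fibres of the miniversal deformation of an isolated plane curve
singularity $f$ form a surface bundle. Its monodromy is a homomorphism
$\rho_f$ from the fundamental group of the complement of the discriminant to
the mapping class group of the Milnor fibre. Sullivan asked whether $\rho_f$
is injective (see \cite{PV,PS}). For a simple singularity the domain of
$\rho_f$ is an Artin group, by a theorem of Brieskorn \cite{Br}. Perron and
Vannier \cite{PV} proved that $\rho_f$ is injective for the types $A_n$ and
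$D_n$. Wajnryb \cite{W} proved that it is not injective for $E_6$, $E_7$ and
$E_8$. His element of the kernel has exponent sum zero, and he used Garside's
algorithm to show that it is non-trivial. Giannini \cite{Gi1,Gi2} found
non-abelian free subgroups in these three kernels. Portilla Cuadrado and
Salter \cite{PS} identified the image of $\rho_f$ with a framed mapping class
group when $f$ is not of type $A$ or $D$ and the Milnor fibre has genus at
least $5$. They deduced that for such $f$ the homomorphism $\rho_f$ is not
injective if the genus is at least $7$. In large genus the failure of
injectivity is visible on abelianizations. The domain has abelianization $\Z$,
whereas Randal-Williams \cite{RW} showed that the stable abelianization of the
framed mapping class group is $\Z/24$.

These results do not cover the non-simple singularities of genus at most $6$.
Nor do they tell whether the kernels for $E_6$, $E_7$ and $E_8$ contain
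anything besides the consequences of Wajnryb's relation. We settle both
matters by showing that the abelianization is already $\Z/24$ for $E_6$, whose
Milnor fibre has genus $3$. The idea of comparing abelianizations comes from
the work just mentioned. The new ingredient is an explicit relation, obtained
from chain and star relations, which takes the place of homological stability
and of the determination of the image of $\rho_f$. We do not determine a
normal generating set for the whole kernel.

The same relation applies to linear systems of curves on projective surfaces.
Extending an argument of Kuno \cite{Ku}, Salter \cite{S} proved that the
monodromy of such a system has infinite kernel if its image has finite index
in the mapping class group. That hypothesis fails for very ample systems on
irregular surfaces, since the monodromy fixes the cohomology classes coming
from the surface. We replace it by a local hypothesis, which holds on every
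surface for the fourth and higher powers of a very ample line bundle.

Section \ref{preli} contains the definitions, the known facts that we use, and
the statements of the results. The relation is proved in Section \ref{s_rel}.
In Section \ref{s_deg} we show that the number $24$ cannot be lowered. The
applications to monodromy are proved in Section \ref{s_mon}.

\section{Preliminaries}\label{preli}

\subsection{Basic definitions.}
Let $F$ be a compact connected oriented surface. Its {\it mapping class group}
$\M(F)$ consists of the isotopy classes of orientation preserving
homeomorphisms fixing $\partial F$ pointwise. Products are read from right to
left. A {\it curve} is a simple closed curve, and $T_\gamma$ denotes the right
Dehn twist about $\gamma$. Thus the image under $T_\gamma$ of an arc crossing
$\gamma$ turns to the right on reaching $\gamma$.

Six curves $\alpha,\beta_0,\beta_1,\beta_2,\gamma_0,\gamma_1$ form an
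{\it $E_6$ configuration} if each of the pairs
\[
(\alpha,\beta_0),\quad(\alpha,\beta_1),\quad(\alpha,\beta_2),\quad
(\beta_0,\gamma_0),\quad(\beta_1,\gamma_1)
\]
meets transversely in one point, and all other pairs are disjoint. A regular
neighbourhood $\Sigma$ of their union has genus $3$ and one boundary
component. The oriented surface $\Sigma$ with its six labelled curves is
unique up to homeomorphism, and the curves form a basis of $H_1(\Sigma;\Z)$.

The Artin group $A(E_6)$ has generators $a,b_0,b_1,b_2,c_0,c_1$, corresponding
to these curves in the order listed. Two generators satisfy the braid relation
if their curves meet, and commute otherwise. Sending each generator to the
twist about its curve defines a homomorphism
\[
\rho\colon A(E_6)\to\M(\Sigma).
\]
The {\it degree} of a word in the generators is its exponent sum.

If $F$ carries a nowhere zero vector field, the {\it winding number} of a
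curve is the number of turns of its tangent vector relative to the field.
Suppose that $\partial F\ne\emptyset$. The homotopy classes of such fields
form a torsor under $H^1(F;\Z)$, and a cohomology class changes the winding
number of a curve by its value on that curve. Therefore, given curves which
form a basis of $H_1(F;\Z)$, there is a field for which all of them have
winding number zero.

\subsection{Relations in $\M(F)$.}
Let $\mu,\nu$ be disjoint curves, and let $\xi$ be an arc from $\mu$ to $\nu$
whose interior misses both. A regular neighbourhood of $\mu\cup\xi\cup\nu$ is
a pair of pants. One boundary curve runs parallel to $\mu$ and one to $\nu$.
We denote the third by $\langle\xi\rangle$ and put
\[
[\xi]=T_{\langle\xi\rangle}.
\]
This twist does not change when $\xi$ moves by an isotopy through such arcs,
with its endpoints sliding along $\mu$ and $\nu$.

Suppose that a curve $\kappa$ crosses each of $\mu,\nu$ once, so that it is
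cut into two arcs $\xi,\xi'$. The {\it chain relation}
\cite[Section 4.4]{FM} reads
\begin{equation}\label{chain}
(T_\mu T_\kappa T_\nu)^4=[\xi][\xi'].
\end{equation}
Suppose instead that $\kappa$ crosses each of three disjoint curves
$\mu,\nu,\lambda$ once, so that it is cut into three arcs $\xi,\xi',\xi''$.
The {\it star relation} \cite{Ge} reads
\begin{equation}\label{star}
(T_\mu T_\nu T_\lambda T_\kappa)^3=[\xi][\xi'][\xi''].
\end{equation}
In each relation the factors on the right are the twists about the boundary
curves of a holed torus, so they commute.

\subsection{Monodromy.}
Let $f$ be an isolated plane curve singularity with Milnor fibre $F_f$. Let
$B_f$ be the base of a miniversal deformation and $\D_f\subset B_f$ the
discriminant. Put $\Pi_f=\pi_1(B_f\setminus\D_f)$. The image $\Gamma_f$ of
$\rho_f\colon\Pi_f\to\M(F_f)$ is the {\it geometric monodromy group}. A
{\it meridian} is a loop which goes once positively around a general point of
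the discriminant. Its monodromy is the right twist about a curve, called its
{\it vanishing cycle}. We use the following standard facts, see \cite{AGV,Lo}
and, for (c), \cite{Br,PV}.
\begin{itemize}
\item[(a)] The hypersurface $\D_f$ is irreducible and all meridians are
conjugate. The linking number with $\D_f$ is a homomorphism
$\deg\colon\Pi_f\to\Z$ taking the value $1$ on meridians.
\item[(b)] The group $\Pi_f$ is generated by a set of meridians whose
vanishing cycles form a basis of $H_1(F_f;\Z)$. In particular $\deg$
identifies the abelianization of $\Pi_f$ with $\Z$.
\item[(c)] For $f$ of type $E_6$ we have $\Pi_f=A(E_6)$ and $\rho_f=\rho$, the
six generators being meridians. For $f$ of type $A_n$ or $D_n$ the
homomorphism $\rho_f$ is injective.
\item[(d)] If $f$ deforms to a singularity $g$, then there are an embedding
$F_g\subset F_f$ and a homomorphism $\Pi_g\to\Pi_f$ which takes meridians to
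meridians and is compatible with the monodromies.
\end{itemize}

Now let $L$ be a very ample line bundle on a smooth complex projective surface
$S$. Let $\D_L\subset|L|$ be the set of singular members of the complete
linear system, and let $C$ be a smooth member. There is a monodromy
homomorphism
\[
\rho_L\colon\pi_1(|L|\setminus\D_L)\to\M(C).
\]
Except for lines in the plane, $\D_L$ is an irreducible hypersurface whose
general point is a curve with one node. Meridians and vanishing cycles are
defined as before. The meridians are conjugate and generate the fundamental
group (see \cite{La}).

\subsection{Statement of the main results.}
Define three conjugates of the generator $a$ by
\begin{gather*}
k=(b_0b_1)^{-1}a(b_0b_1),\qquad k_0=b_2kb_2^{-1},\\
k_1=(ab_0b_1b_2^{-1})\,a\,(ab_0b_1b_2^{-1})^{-1}.
\end{gather*}
For $i\in\{0,1\}$ put
\begin{gather*}
p_i=(c_ib_ia)^4,\qquad r=(c_0kc_1)^4,\\
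r_i=(c_0k_ic_1)^4,\qquad s_i=(c_0c_1ak_i)^3.
\end{gather*}
Each of these seven words has degree $12$. Finally let
\begin{align*}
h&=s_0\,r_0^{-1}\,r\,r_1^{-1}\,s_1\,p_0^{-1}\,p_1^{-1},\\
\Delta&=c_0\,(b_0c_0)\,(ab_0c_0)\,(b_1ab_0c_0)\,(c_1b_1ab_0c_0).
\end{align*}
The word $h$ has degree $-12$, and $\Delta$ is the half twist of the braid
group generated by $c_0,b_0,a,b_1,c_1$.

\begin{theorem}\label{main}
The word $w=h\Delta h\Delta^{-1}$, of degree $-24$, represents an element of
the kernel of $\rho$.
\end{theorem}

\begin{theorem}\label{local}
Let $f$ be an isolated plane curve singularity which is not of type $A_n$ or
$D_n$. Then
\[
\deg(\ker\rho_f)=24\Z\qquad\text{and}\qquad H_1(\Gamma_f;\Z)\cong\Z/24.
\]
Consequently, the monodromy of an isolated plane curve singularity is
injective if and only if the singularity is of type $A_n$ or $D_n$.
\end{theorem}

\begin{rem}
A relation saying that two conjugates of meridians are equal, commute, or
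satisfy the braid relation has degree zero. By Theorem \ref{local}, all such
relations valid in $\Gamma_f$ together normally generate a subgroup of
infinite index in $\ker\rho_f$. The same holds for the normal closure of
Wajnryb's element in types $E_6$, $E_7$ and $E_8$. Note also that $w$ is
non-trivial simply because its degree is not zero, so no solution of the word
problem is needed.
\end{rem}

\begin{theorem}\label{global}
Let $L$ be a very ample line bundle on a smooth complex projective surface.
Suppose that some six vanishing cycles of $|L|$ form an $E_6$ configuration.
Then $\ker\rho_L$ contains an element of infinite order, and the
abelianization of the image of $\rho_L$ is cyclic of order dividing $24$. The
hypothesis holds whenever $L=M^{\otimes d}$ with $M$ very ample and $d\ge4$.
\end{theorem}

\section{The relation}\label{s_rel}

We work in the following model of $\Sigma$. Give the torus
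$(\R/3\Z)\times(\R/\Z)$ the coordinates $(x,y)$ and the standard orientation.
Let $R$ be the complement of the open discs of radius $1/10$ centred at
$(-\frac12,0)$, $(\frac12,0)$ and $(\frac32,0)$. It is a regular neighbourhood
of the union of the curves
\[
\alpha=\{y=\tfrac12\},\qquad \beta_i=\{x=i\}\quad(i=0,1,2).
\]
For $i\in\{0,1\}$ the segment $I_i=[i-\frac25,i+\frac25]\times\{0\}$ is a
proper arc in $R$ which crosses $\beta_i$ once. Attach a band to $R$ at the
two ends of $I_i$, compatibly with the orientation, and let $\gamma_i$ be the
union of $I_i$ with the core of the band. The surface $R$ with the two bands
is $\Sigma$.

All the arcs that we need lie in $R$. For $i\in\{0,1\}$ the curves $\gamma_i$
and $\alpha$ cut $\beta_i$ into the arcs
\[
u_i=\{i\}\times[0,\tfrac12],\qquad v_i=\{i\}\times[\tfrac12,1].
\]
We write $U_i=[u_i]$ and $V_i=[v_i]$. Four arcs joining $\gamma_0$ to
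$\gamma_1$ are defined as graphs:
\begin{align*}
\delta_0&\colon\ y=x, & 0&\le x\le1,\\
\delta_1&\colon\ y=\tfrac12(x-1), & 1&\le x\le3,\\
\eta_0&\colon\ y=\tfrac15\sin\pi(x-1), & 1&\le x\le3,\\
\eta_1&\colon\ y=-\tfrac15\sin\pi(x-1), & 1&\le x\le3.
\end{align*}
Each has the endpoints $(0,0)$ and $(1,0)$ and avoids the three discs. Their
interiors miss $\gamma_0\cup\gamma_1$, and $\eta_0,\eta_1$ also miss $\alpha$.
Put
\[
\kappa=\delta_0\cup\delta_1,\qquad \kappa_0=\delta_0\cup\eta_0,\qquad
\kappa_1=\delta_1\cup\eta_1.
\]

\begin{prop}\label{curves}
The loops $\kappa,\kappa_0,\kappa_1$ are simple, and each crosses $\gamma_0$
once and $\gamma_1$ once. Each of $\kappa_0,\kappa_1$ crosses $\alpha$ once.
Moreover $\rho(k)=T_\kappa$ and $\rho(k_i)=T_{\kappa_i}$ for $i\in\{0,1\}$.
\end{prop}

\begin{proof}
The loops $\kappa$ and $\kappa_0$ are graphs over the circle $\R/3\Z$, so they
are simple. At $x=1+t$ the difference of the heights of $\delta_1$ and
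$\eta_1$ is $\frac t2+\frac15\sin\pi t$. For $0<t<2$ this lies strictly
between $0$ and $1$, so $\kappa_1$ is simple too. Traversed in the direction
in which $\delta_0$ or $\delta_1$ rises, each loop passes through $(0,0)$ and
$(1,0)$ from below to above. Each $\delta_i$ crosses $\alpha$ once. This proves
the assertions about crossings.

Traverse $\alpha$ in the direction of increasing $x$. The twist $T_{\beta_i}$
inserts one downward turn along $\beta_i$, and its inverse inserts an upward
turn. Hence $T_{\beta_0}^{-1}T_{\beta_1}^{-1}(\alpha)$ moves to the right and
crosses the circle $y=0$ upwards at $x=0$ and at $x=1$. It is isotopic to
$\kappa$. Applying $T_{\beta_2}$ adds a downward crossing at $x=2$, which gives
$\kappa_0$.

Next traverse $T_{\beta_0}T_{\beta_1}T_{\beta_2}^{-1}(\alpha)$ in the
direction of decreasing $x$. It crosses $y=0$ upwards at $x=1$ and at $x=0$,
and downwards at $x=-1$. So it is isotopic to the union of $\eta_1$ with the
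segment from $(1,0)$ to $(0,1)$. The twist $T_\alpha$ fixes $\eta_1$ and
changes this segment into one from $(1,0)$ to $(3,1)$, that is, into
$\delta_1$. The result is $\kappa_1$. The last assertion now follows from
$gT_\alpha g^{-1}=T_{g(\alpha)}$.
\end{proof}

\begin{prop}\label{sym}
Each of $U_0,U_1$ commutes with each of $V_0,V_1$. Conjugation by
$\rho(\Delta)$ interchanges $U_0$ and $U_1$.
\end{prop}

\begin{proof}
Let $N$ be a regular neighbourhood of the chain
$\gamma_0,\beta_0,\alpha,\beta_1,\gamma_1$. It has genus $2$ and two boundary
components. Cutting $N$ along $\gamma_0\cup\alpha\cup\gamma_1$ gives two
pieces $N^+$ and $N^-$. The piece $N^+$ consists of collars on the upper sides
of $\gamma_0,\gamma_1$ and on the lower side of $\alpha$, joined by bands
along $u_0,u_1$. The piece $N^-$ consists of the three opposite collars,
joined by bands along $v_0,v_1$. Each piece is a sphere with four holes and
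contains one component of $\partial N$. The curves $\langle u_i\rangle$ are
essential and non-peripheral in $N^+$, and so are the curves
$\langle v_i\rangle$ in $N^-$. This proves the first assertion.

For the second we work in $\M(N)$. Let $D$ be the class represented by
$\Delta$. Conjugation by the half twist reverses the sequence
$c_0,b_0,a,b_1,c_1$, so it interchanges $p_0$ and $p_1$. By \eqref{chain} the
word $p_i$ represents $U_iV_i$. A product of right twists about disjoint
essential curves determines these curves up to isotopy. Therefore $D$
interchanges the pairs $\{\langle u_0\rangle,\langle v_0\rangle\}$ and
$\{\langle u_1\rangle,\langle v_1\rangle\}$.

The class $D$ also fixes $\alpha$ and interchanges $\gamma_0$ and $\gamma_1$,
up to isotopy. Choose a representative which preserves
$\gamma_0\cup\alpha\cup\gamma_1$. As it is the identity on $\partial N$, it
preserves each of $N^+$ and $N^-$. An essential non-peripheral curve of $N^+$
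is not isotopic to a curve of $N^-$. Hence $D$ interchanges
$\langle u_0\rangle$ and $\langle u_1\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{curves} and the chain relation \eqref{chain} give
\begin{equation}\label{e1}
\rho(p_i)=U_iV_i,\qquad \rho(r)=[\delta_0][\delta_1],\qquad
\rho(r_i)=[\delta_i][\eta_i].
\end{equation}
The curve $\alpha$ cuts each $\delta_i$ into two halves. Slide the endpoint of
each half along $\alpha$ until that half is vertical. No removed disc is met
during this isotopy. The halves of $\delta_0$ become $u_0$ and $v_1$, and the
halves of $\delta_1$ become $u_1$ and $v_0$. Thus the star relation
\eqref{star}, applied to $\gamma_0,\gamma_1,\alpha$ and $\kappa_i$, gives
\begin{equation}\label{e2}
\rho(s_0)=U_0V_1[\eta_0],\qquad \rho(s_1)=[\eta_1]U_1V_0.
\end{equation}
By \eqref{e1} and \eqref{e2},
\[
\rho(s_0r_0^{-1})=U_0V_1[\delta_0]^{-1},\qquad
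\rho(r_1^{-1}s_1)=[\delta_1]^{-1}U_1V_0.
\]
Using the first assertion of Proposition \ref{sym}, we obtain
\begin{align*}
\rho(h)&=U_0V_1\cdot U_1V_0\cdot V_0^{-1}U_0^{-1}\cdot V_1^{-1}U_1^{-1}\\
&=U_0U_1U_0^{-1}U_1^{-1}.
\end{align*}
By the second assertion,
\[
\rho(\Delta h\Delta^{-1})=U_1U_0U_1^{-1}U_0^{-1}=\rho(h)^{-1}.
\]
Hence $\rho(w)=1$.
\end{proof}

\section{Degrees of relations}\label{s_deg}

In this section $F$ has non-empty boundary and carries a nowhere zero vector
field. We fix a relation
\begin{equation}\label{rel}
T_{\mu_1}^{\varepsilon_1}\cdots T_{\mu_n}^{\varepsilon_n}=1
\quad\text{in }\M(F),\qquad \varepsilon_j=\pm1,
\end{equation}
in which every $\mu_j$ has winding number zero. We show that its exponent sum
is divisible by $24$. The obstruction is the framed bordism invariant
underlying the computation in \cite{RW}. We give a direct argument through the
signature of a relation (compare \cite{EN}), because its first step is needed
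again in Section \ref{s_mon}.

The relation \eqref{rel} defines an achiral Lefschetz fibration
$\pi\colon Y\to S^2$ with fibre $F$, which is a product near
$\partial Y=\partial F\times S^2$ (see \cite[Chapter 8]{GS}). It has one
critical point for each factor. Near that point $\pi(z_1,z_2)=z_1z_2$, in a
chart of $Y$ which preserves the orientation if $\varepsilon_j=1$ and reverses
it otherwise. Away from the critical points, $\ker d\pi$ is an oriented plane
bundle. On a punctured ball about a critical point it is trivialized by the
field $(iz_1,-iz_2)$. We use these trivializations to extend it to an oriented
plane bundle $E$ on $Y$.

\begin{prop}\label{vert}
The bundle $E$ is trivial.
\end{prop}

\begin{proof}
Write $S^2$ as a union of two discs $D_1,D_2$, with all critical values in the
interior of $D_1$, and put $Y_i=\pi^{-1}(D_i)$. The manifold $Y_1$ deformation
retracts to the union of a fibre $F$ with $n$ thimbles, attached along the
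curves $\mu_j$. Over a thimble, $E$ is trivialized by the vectors tangent to
the vanishing circles, because near the critical point these are the vectors
$(iz_1,-iz_2)$. Since $\mu_j$ has winding number zero, this trivialization is
homotopic along $\mu_j$ to the given field on $F$. So $E$ is trivial on $Y_1$.
It is also trivial on $Y_2=F\times D_2$.

By the Mayer--Vietoris sequence, the Euler class $e(E)$ comes from
\[
H^1(Y_1\cap Y_2)=H^1(F)\oplus H^1(S^1).
\]
The first summand extends over $Y_2$. Hence $e(E)$ is a multiple of the
pullback of the generator of $H^2(S^2)$. The multiple is zero, because $E$ is
trivial on a sphere $\{\mathrm{pt}\}\times S^2\subset\partial Y$.
\end{proof}

\begin{prop}\label{div}
The sum $\varepsilon_1+\dots+\varepsilon_n$ is divisible by $24$.
\end{prop}

\begin{proof}
Let $Z=Y\cup(\partial F\times D^3)$. This is a closed oriented smooth
$4$-manifold. Away from the critical points we have
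\[
TY\oplus\R\cong E\oplus\pi^*(TS^2\oplus\R).
\]
Proposition \ref{vert} and the standard trivialization of $TS^2\oplus\R$
therefore give a stable framing of $Y$ minus the critical points.

This framing extends over $\partial F\times D^3$. Indeed, on a component
$S^1\times S^2$ of $\partial Y$ the bundle $E$ is spanned by the tangent
$\tau$ to $S^1$ and the normal $\nu$ to $\partial Y$. Our trivialization of
$E$ differs from $(\tau,\nu)$ by a map to $O(2)$. After a homotopy this map
depends only on the coordinate in $S^1$. Now rotate through a right angle in
the plane spanned by $\nu$ and the added summand $\R$, taking the latter to
the outward normal of $D^3$. The framing becomes the sum of the constant
framing of $TD^3$ and a framing of $TS^1\oplus\R$ depending only on the
coordinate in $S^1$. This extends over $S^1\times D^3$.

Thus $Z$ is stably framed outside finitely many points. In particular it is
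spin, and its Pontryagin number is a sum of contributions from these points.
On a small sphere about a critical point, the trivialization of $E$ is unique
up to homotopy. So, up to homotopy and a constant change of basis, our framing
there is the stabilization of the complex frame
\[
(z_1,-z_2),\qquad(\bar z_2,\bar z_1).
\]
After normalization this frame is a diffeomorphism $S^3\to SU(2)$. The bundle
over $S^4$ with this clutching map has $c_2=\pm1$, and hence $p_1=\mp2$. The
contribution is the same at all points with $\varepsilon_j=1$. It has the
opposite sign at points with $\varepsilon_j=-1$, where the chart reverses the
orientation. The signature theorem gives
\[
3\,\sigma(Z)=\pm2(\varepsilon_1+\dots+\varepsilon_n).
\]
By Rokhlin's theorem, the signature of a closed smooth spin $4$-manifold is
divisible by $16$. The proposition follows.
\end{proof}

\section{Non-injectivity of the monodromy}\label{s_mon}

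\begin{proof}[Proof of Theorem \ref{local}]
An isolated singularity with non-zero quadratic part is of type $A$. If the
quadratic part vanishes and the cubic part has at least two distinct linear
factors, it is of type $D$ (see \cite{AGV}). So in suitable coordinates the
$3$-jet of $f$ is $x^3$ or $0$. For small $t\ne0$, the function $f+t(x^3+y^4)$
then has non-zero coefficients at $x^3$ and $y^4$. If $x,y$ are given the
weights $\frac13,\frac14$, all its other monomials have weight greater than
$1$. Hence it has a singularity of type $E_6$ at the origin.

By (c) and (d) there is a homomorphism $A(E_6)\to\Pi_f$ which preserves
degrees and is compatible with the monodromies. By Theorem \ref{main}, the
image of $w$ is an element of $\ker\rho_f$ of degree $-24$.

Conversely, take the generating meridians from (b), and a vector field on
$F_f$ for which their vanishing cycles have winding number zero. An element of
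$\ker\rho_f$, written in these generators, gives a relation of the form
\eqref{rel}. Its degree is divisible by $24$, by Proposition \ref{div}. Thus
$\deg(\ker\rho_f)=24\Z$, and by (b)
\[
H_1(\Gamma_f;\Z)\cong\Z/\deg(\ker\rho_f)=\Z/24.
\]
The last assertion follows from this and from the theorem of Perron and
Vannier recalled in (c).
\end{proof}

For a linear system the degree is defined only modulo $\deg\D_L$, so it cannot
show that an element has infinite order. As in the arguments of Kuno \cite{Ku}
and Salter \cite{S}, we use a characteristic class of the family instead.

\begin{proof}[Proof of Theorem \ref{global}]
Choose six meridians whose vanishing cycles form an $E_6$ configuration, and
let $\Sigma\subset C$ be a regular neighbourhood of these cycles. In
particular $C$ has genus $g\ge3$. Substitute the meridians for the generators
in the word $w$, and call the result $\tilde w$. By Theorem \ref{main} it lies
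in $\ker\rho_L$. The image of $\rho_L$ is generated by conjugates of one
twist, so its abelianization is cyclic of order dividing $24$.

{\it Step 1: a characteristic number.} Let
$\mathcal{C}\subset S\times|L|$ be the universal curve, which is smooth, and
let $q\colon\mathcal{C}\to|L|$ be the projection. Write $K$ for the canonical
class of $S$ and $H$ for the hyperplane class of $|L|$. The divisor
$\mathcal{C}$ has class $L+H$, so the relative canonical bundle $\omega$ has
class $K+L+H$. Taking the coefficient of $H$ in $(K+L+H)^2(L+H)$, we find
\[
q_*\bigl(c_1(\omega)^2\bigr)=mH,\qquad m=(K+L)^2+4(g-1).
\]
By the cone theorem and the classification of extremal rays on surfaces
\cite[Chapter 1]{KM}, the class $K+L$ is nef with two exceptions. Either $|L|$
consists of lines or conics in the plane, or $S$ is a $\mathbb{P}^1$-bundle
over a curve and $L$ has degree one on the fibres. In the first case $g=0$. In
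the second case every smooth member projects isomorphically to the base curve,
so the monodromy is trivial. Both cases are excluded by the hypothesis.
Therefore $(K+L)^2\ge0$ and $m>0$.

{\it Step 2: the order of $\tilde w$.} Suppose that $\tilde w^{\,l}=1$ for some
$l>0$. The letters of the word $w^l$ then define a map to $|L|\setminus\D_L$
from a sphere with one hole for each letter. Fill the holes with small discs
transverse to $\D_L$ at general points. We obtain a smooth map
$\phi\colon S^2\to|L|$ whose intersection number with $\D_L$ is $-24l$. In
particular $\langle\phi^*H,[S^2]\rangle\ne0$.

The pullback of $\mathcal{C}$ by $\phi$ is an achiral Lefschetz fibration
$X\to S^2$ with monodromy factorization $w^l$. Let $E$ be its vertical tangent
bundle, extended over the critical points as in Section \ref{s_deg}. Outside a
finite set, $E$ is the pullback of $\omega^{-1}$. Removing a finite set does
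not change $H^2(X;\Z)$, and $\phi$ is transverse to $q$. Hence
\begin{equation}\label{nonzero}
\langle e(E)^2,[X]\rangle=m\,\langle\phi^*H,[S^2]\rangle\ne0.
\end{equation}

On the other hand, an achiral Lefschetz fibration over $S^2$ with fibre of
genus at least $2$ is determined by its monodromy factorization
\cite[Chapter 8]{GS}. The word $w^l$ is already trivial in $\M(\Sigma)$, so
\[
X\cong Y\cup(C'\times S^2),
\]
where $C'$ is the closure of $C\setminus\Sigma$ and $Y$ is the fibration with
fibre $\Sigma$ defined by $w^l$. The six curves have winding number zero for a
suitable field on $\Sigma$. By Proposition \ref{vert}, $E$ is trivial on $Y$.
Thus $e(E)$ comes from a class in
\[
H^2(X,Y)\cong H^2(C'\times S^2,\partial C'\times S^2)\cong H^2(C',\partial C').
\]
Such a class is pulled back from a surface, so its square is zero. This
contradicts \eqref{nonzero}. Hence $\tilde w$ has infinite order.

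{\it Step 3: the case $L=M^{\otimes d}$.} Choose a point $P\in S$ and sections
$t_0,t_1,t_2$ of $M$ such that $t_0(P)\ne0$ and $x=t_1/t_0$, $y=t_2/t_0$ are
local coordinates centred at $P$. Consider the subsystem of $|L|$ spanned by
$t_0^{d-3}t_1^3$ and by all sections vanishing to order at least $4$ at $P$.
Since $M$ is very ample and $d\ge4$, its only base point is $P$. By Bertini's
theorem a general member $C_0$ is smooth away from $P$.

At $P$ the equation of $C_0$ is $x^3$ plus terms of order at least $4$. The
coefficient of $y^4$ is non-zero, because $t_0^{d-4}t_2^4$ belongs to the
subsystem. So the singularity is of type $E_6$. The sections
$t_0^{d-i-j}t_1^it_2^j$ with $0\le i\le1$ and $0\le j\le2$ induce the
monomials $x^iy^j$, which form a basis of its Tjurina algebra. They therefore
give a miniversal deformation of the only singular point of $C_0$. By (c), six
of the vanishing cycles of this deformation form an $E_6$ configuration.
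\end{proof}

\end{document}
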